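# Connective Gorenstein models of Anderson self-dual ring spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greenlees and Stojanoska showed that a connective ring spectrum with Gorenstein duality has an Anderson self-dual localization. They proved a converse when the homotopy groups have a gap, and raised the problem of constructing the connective ring when there is no gap. We solve this problem for every shift, under finiteness hypotheses that hold whenever the connective ring has Noetherian coefficients. For positive shifts the only obstructions are an e-invariant, a signature (or Witt class), and a de Rham invariant, and each of them occurs. For example, $ko$ is the only Gorenstein model of $KO$, while $KU$ has Gorenstein models of exactly the shifts $-3,5,13,21,\dots$.

## 1. Introduction

### 1.1. Previous results

Let $r$ be a connective $E_\infty$-ring with $\pi_0r=K$, and let $Ir$ be its Anderson dual relative to $K$. Cellularization with respect to $HK$ gives a cofibre sequence
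$$\mathrm{Cell}_{HK}\,r\to r\to r[1/HK].$$
Following [DGI, GS], $r$ has *Gorenstein duality of shift $a$* if $\mathrm{Cell}_{HK}\,r\simeq\Sigma^aIr$ as $r$-modules. Put $R=r[1/HK]$. Greenlees and Stojanoska prove two results.

* If $r$ has Gorenstein duality of shift $a$, then $R\simeq\Sigma^{a+1}IR$ [GS, Proposition 4.1].
* The converse holds if $a\le-2$, the groups $\pi_i\mathrm{Cell}_{HK}\,r$ vanish for $i>a$, and $\pi_a\mathrm{Cell}_{HK}\,r$ is projective [GS, Lemma 4.3].

The hypotheses of the converse force $r=\tau_{\ge0}R$. In [GS, §1.1] the authors propose to start from an Anderson self-dual $R$, without necessarily a gap in its homotopy, and "peel off a connective piece from its coconnective dual". They add that "for the present this is only a fantasy".

Connective models other than the connective cover have been built in particular cases. Hill–Lawson [HL] and Lawson [La] treat certain Shimura curves. Meier [M2], following an idea of Lawson, constructs $tmf_1(N)$ by a procedure that removes $\pi_1$; in [M1] he determines which $Tmf_1(N)$ are Anderson self-dual. Other work, such as [GM, BGR, PW], establishes or transfers duality for rings that are already given. I know of no general existence criterion for shifts $a\ge-1$.

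### 1.2. Setting

Let $K$ be a subring of $\mathbb Q$, or $\mathbb Z_p$, or a field, and let $F$ be its fraction field. *Finite type* means that every homotopy group is finitely generated over $K$; no boundedness is implied.

Fix a connective $E_\infty$-ring $S$ of finite type with $\pi_0S=K$. The main example is the sphere, suitably localized or completed. Modules, tensor products and mapping spectra are over $S$, and *algebra* means $E_\infty$-$S$-algebra. We write $X/T$ for the cofibre of a map $T\to X$.

For an injective $K$-module $W$, let $I_W$ represent $X\mapsto\mathrm{Hom}_K(\pi_0X,W)$. Put $I=\mathrm{fib}(I_F\to I_{F/K})$ and $IX=\hom(X,I)$.

Throughout, **$R$ is an algebra of finite type for which $K\to\pi_0R$ is injective.** We use the following terms.

* A *Gorenstein model* of $R$ of shift $a$ is a connective finite type algebra $r$ with $\pi_0r=K$ and Gorenstein duality of shift $a$, together with an equivalence of algebras $r[1/HK]\simeq R$.
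* A *perfect trace of degree $n$* is a map $\lambda:R\to\Sigma^nI$ whose $R$-linear adjoint $R\to\Sigma^nIR$ is an equivalence. This is the same as an Anderson self-duality of shift $n$. Its *e-invariant* $e(\lambda)\in[S,\Sigma^nI]$ is its restriction along the unit.
* A *filling* of $\lambda$ is a connective finite type algebra $r$ with $\pi_0r=K$, an algebra map $r\to R$, and a factorization $\bar\lambda:R/r\to\Sigma^nI$ of $\lambda$ whose $r$-linear adjoint $R/r\to\Sigma^nIr$ is an equivalence.
* $R$ is *punctured* if the Koszul complex $R/(x_1,\dots,x_d)$ vanishes for some homogeneous elements $x_i\in\pi_*R$ of positive degree.

A filling is thus a connective piece of $R$ whose cofibre is its own dual. Periodic rings are punctured, as are the Čech localizations of [GS, §5].

### 1.3. Results

For a perfect trace $\lambda$ of degree $n$, define a condition $(C_n)$ as follows.

| Degree | Condition $(C_n)$ |
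|---|---|
| $n<0$ | $\pi_0R=K$, $\pi_iR=0$ for $n<i<0$, and $\pi_nR$ is torsion-free |
| $n=0$ | $\pi_0R$ is free of rank $2$ |
| $n=1$ | $\pi_0R$ is torsion-free |
| $n=2m\ge2$ | the form $\lambda(xy)$ on $\pi_mR\otimes_KF$ has a subspace equal to its own orthogonal |
| $n=2m+1\ge3$, $m$ even | no condition |
| $n=2m+1\ge3$, $m$ odd | the torsion submodule of $\pi_mR$ has square order |

For positive $n\equiv2\pmod4$ the condition is automatic unless $F$ has characteristic $2$. For positive $n\equiv0\pmod4$ and $K=\mathbb Z$, it says that the signature is zero [MH, Chapter II]. The last row is the vanishing of the de Rham invariant.

**Theorem A.**

1. *A perfect trace $\lambda$ of degree $n$ has a filling if and only if $e(\lambda)=0$ and $(C_n)$ holds.*
2. *If $R$ is punctured, it has a Gorenstein model of shift $a$ if and only if it has a perfect trace of degree $n=a+1$ satisfying these two conditions.*
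3. *A Gorenstein model of $R$ has Noetherian coefficient ring if and only if $R$ is punctured and $\pi_{\ge0}R$ is Noetherian.*

Parts (2) and (3) determine exactly which $R$ have a Gorenstein model with Noetherian coefficients. If $R$ is not punctured, the conditions are still necessary and still produce a filling, but we do not claim that the filling localizes to $R$.

The case $n<0$ is essentially [GS, Lemma 4.3]. The new content is the entire range $n\ge0$, where no gap is assumed. The main ingredient is Theorem 4.1, which puts an $E_\infty$-structure on any Lagrangian of $R$ that is sufficiently connected relative to the unit.

**Corollary B.** *Let $K=\mathbb Z$ and let $S$ be the sphere. The only Gorenstein model of $KO$ is $ko$. The ring $KU$ has a Gorenstein model of shift $a$ if and only if $a=8j-3$ with $j\ge0$.*

Section 6.2 treats derived curves with $\Omega^1\cong\omega^2$, the situation of Shimura curves. Their global sections always have a Gorenstein model when $2$ is invertible. An explicit curve of genus two over $\mathbb Z_{(2)}$ has no Gorenstein model of any shift.

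## 2. Forms and surgery

Fix $n$, and put $J=\Sigma^nI$ and $DX=\hom(X,J)$. There is a natural exact sequence
$$0\to\mathrm{Ext}^1_K(\pi_{n-i-1}X,K)\to\pi_iDX\to\mathrm{Hom}_K(\pi_{n-i}X,K)\to0.\tag{2.1}$$
We use three consequences.

* If $X$ is connective, then $\pi_iDX=0$ for $i>n$.
* If $C$ is $n$-connective and $\pi_nC$ is torsion (possibly zero), then $[C,J]=0$.
* For $X$ of finite type, $X\to DDX$ is an equivalence. Indeed, (2.1) and Postnikov induction reduce this to $X=HK$.

Write $\mathrm{Sym}^jX=(X^{\otimes j})_{h\Sigma_j}$, so that $\mathrm{Sym}\,X=\bigoplus_j\mathrm{Sym}^jX$ is the free algebra. If $X$ is $k$-connective, then $\mathrm{Sym}^jX$ is $jk$-connective. Its group $\pi_{jk}$ is the module of coinvariants of $(\pi_kX)^{\otimes j}$, with Koszul signs.

A *form* on $X$ is a map $q:\mathrm{Sym}^2X\to J$. It is *Poincaré* if $X$ has finite type and the adjoint $X\to DX$ is an equivalence.

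An *isotropic object* is a map $T\to X$ together with a nullhomotopy $h$ of $q|_{\mathrm{Sym}^2T}$. The restriction of $q$ to $T\otimes X$ and that of $h$ to $T\otimes T$ define a pairing and its adjoint,
$$T\otimes X/T\to J,\qquad\psi_T:X/T\to DT.$$
The pairing is natural for maps of isotropic objects, meaning maps over $X$ compatible with the nullhomotopies. We call $T$ a *Lagrangian* if it has finite type and $\psi_T$ is an equivalence.

We use Ranicki's algebraic surgery [R], in the form given in [Lu] and [C, I §2.3 and II §2.4]. It applies because finite type modules, with the functor $\hom(\mathrm{Sym}^2(-),J)$, form a Poincaré $\infty$-category.

Let $X$ be Poincaré and let $T\to X$ be isotropic of finite type. Put
$$T^\perp=\mathrm{fib}(X\to DT),\qquad X_T=T^\perp/T\simeq\mathrm{fib}(\psi_T).$$
The nullhomotopy $h$ and the tautological nullhomotopy on $T\otimes T^\perp$ agree on $T\otimes T$. They therefore descend $q|_{T^\perp}$ to a form on $X_T$, in such a way that the resulting nullhomotopy on $T$ is $h$.

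The surgery theorem says that $X_T$ is Poincaré and that $X\leftarrow T^\perp\to X_T$ is a cobordism. Cobordisms can be reversed and composed by pullback, and a Lagrangian is a cobordism to zero. This gives the statement we need.

**Fact 2.1.** *$X$ has a Lagrangian if and only if $X_T$ does. If $\bar L\to X_T$ is a Lagrangian, then $L=T^\perp\times_{X_T}\bar L$ is a Lagrangian of $X$, and $T\to L$ is a map of isotropic objects with cofibre $\bar L$.*

A map $\lambda:R\to J$ defines a form $\mathrm{Sym}^2R\to R\to J$. Suppose $A\to R$ is an algebra map and $\lambda|_A$ is given a nullhomotopy. Equivalently, $\lambda$ is factored through a map $\bar\lambda:R/A\to J$. Pulling the nullhomotopy back along $\mathrm{Sym}^2A\to A$ makes $A$ isotropic. Its pairing is the composite
$$A\otimes R/A\xrightarrow{\text{action}}R/A\xrightarrow{\bar\lambda}J,\tag{2.2}$$
so $\psi_A$ is the $A$-linear adjoint of $\bar\lambda$. In particular, every filling is a Lagrangian.

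## 3. Highly connected Lagrangians

The next proposition adapts the classical calculation of the symmetric $L$-groups of $\mathbb Z$; compare [R] and [C, III]. We give a proof because we need unbounded modules and a connectivity estimate.

**Proposition 3.1.** *Let $(X,q)$ be Poincaré, and put $m=\lfloor n/2\rfloor$.*

1. *If $n=2m$, then $X$ has a Lagrangian if and only if the induced form on $\pi_mX\otimes F$ has a subspace equal to its own orthogonal.*
2. *If $n=2m+1$ with $m$ even, then $X$ has a Lagrangian.*
3. *If $n=2m+1$ with $m$ odd, then the order of the torsion in $\pi_mX$ is a square or twice a square. It is a square if and only if $X$ has a Lagrangian.*

*If a Lagrangian exists, it can be chosen $m$-connective. In case (3) its group $\pi_m$ can in addition be chosen to be torsion.*

*Proof.* **The even case.** Let $L$ be a Lagrangian. After tensoring with $F$ we obtain an exact sequence
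$$\pi_mL\otimes F\to\pi_mX\otimes F\to(\pi_mL\otimes F)^*.$$
So the image of the first map is its own orthogonal.

Conversely, let $U\subset\pi_mX$ be the preimage of such a subspace. Then $U=U^\perp$ and $\pi_mX/U$ is free. Put
$$L=\mathrm{fib}\big(\tau_{\ge m}X\to\Sigma^mH(\pi_mX/U)\big).$$
By (2.1), the restriction of $q$ to $\mathrm{Sym}^2L$ is determined by the bilinear form on $U$. It is therefore null, and we choose a nullhomotopy.

Now apply (2.1) to $\pi_iX\cong\pi_iDX\to\pi_iDL$. For $i>m$ the target is zero. For $i=m$ the map is onto $\mathrm{Hom}(U,K)$, with kernel $U$. For $i<m$ it is an isomorphism; when $i=m-1$ this uses that $\pi_mX/U$ is free. Hence $\psi_L$ is an equivalence.

**Reduction of the odd case.** Let $n=2m+1$ and $T=\tau_{\ge m+1}X$. Since $\mathrm{Sym}^2T$ is $(n+1)$-connective, $T$ is isotropic. Both $X/T$ and $DT$ vanish in degrees above $m$. By (2.1), $\psi_T$ is an isomorphism in degrees below $m$. In degree $m$ it is onto, and its kernel is the torsion submodule $M\subset\pi_mX$. Thus
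$$Y:=X_T\simeq\Sigma^mHM.$$
By Fact 2.1 it suffices to prove all the assertions for $Y$. If $K$ is a field then $Y=0$, so assume it is not.

Consider the cofibre sequence
$$\Sigma^{2m}I_F\to\Sigma^{2m}I_{F/K}\to J.\tag{3.1}$$
Since $Y$ is torsion, its form lifts uniquely to $\Sigma^{2m}I_{F/K}$. It therefore corresponds to a nonsingular $(-1)^m$-symmetric pairing $\ell:M\times M\to F/K$.

**The case of even $m$.** By Wall [W, Theorem 6], every nonsingular symmetric $\mathbb Q/\mathbb Z$-valued form on a finite abelian group is the discriminant form of a nondegenerate integral lattice. Tensoring with $K$ gives a $K$-lattice $(\Lambda,b)$, with dual lattice $\Lambda^\#\subset\Lambda\otimes F$, such that $M=\Lambda^\#/\Lambda$ and $\ell=b\bmod K$.

Take $L=\Sigma^mH\Lambda^\#\to Y$. The form $b$ defines a map $\mathrm{Sym}^2L\to\Sigma^{2m}I_F$ lifting $\ell|_L$. By (3.1) this makes $L$ isotropic. The pairing $L\otimes Y/L\to J$ is then the map on horizontal cofibres of the square
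$$\begin{array}{ccc}L\otimes L&\longrightarrow&L\otimes Y\\ \downarrow{\scriptstyle b}&&\downarrow{\scriptstyle\ell}\\ \Sigma^{2m}I_F&\longrightarrow&\Sigma^{2m}I_{F/K}.\end{array}$$
We have $Y/L\simeq\Sigma^{m+1}H\Lambda$. Comparing boundary maps shows that the pairing on homotopy groups is $\pm b:\Lambda^\#\times\Lambda\to K$. This pairing is perfect, so $L$ is a Lagrangian.

**The case of odd $m$.** Let $U\subset M$ be maximal subject to $\ell(U,U)=0$. On $U^\perp/U$ the function $x\mapsto\ell(x,x)$ is additive and takes values killed by $2$. It is injective by maximality. Hence $|U^\perp/U|\le2$, and
$$|M|=|U|^2\,|U^\perp/U|$$
is a square or twice a square. If it is a square, then $U=U^\perp$. In that case $M/U\cong\mathrm{Hom}(U,F/K)$, so $\Sigma^mHU\to Y$ is a Lagrangian of the required kind.

Conversely, let $L\to Y$ be any Lagrangian. The equivalence $Y/L\simeq DL$ gives an exact sequence
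$$0\to\pi_{m+1}DL\xrightarrow{\partial}\pi_mL\to M\to\pi_mDL\xrightarrow{\partial'}\pi_{m-1}L\to0.$$
Let $t_i$ be the order of the torsion in $\pi_iL$, and put $V=\pi_mL/\text{torsion}$. By (2.1), the torsion submodules of $\pi_{m+1}DL$ and $\pi_mDL$ have orders $t_{m-1}$ and $t_m$. Modulo torsion, $\partial$ is an injection $\beta:V^*\to V$. Therefore
$$|\mathrm{coker}\,\partial|=\frac{t_m}{t_{m-1}}\,|\mathrm{coker}\,\beta|,\qquad|\ker\partial'|=\frac{t_m}{t_{m-1}}.$$

After tensoring with $F$ the module $Y$ vanishes. The nullhomotopy on $L$ then becomes a map $\Sigma\,\mathrm{Sym}^2L\to\Sigma^nI_F$. Since $m$ is odd, this gives a skew-symmetric form $b$ on $V\otimes F$. The pairing of $x\in\pi_mL$ with $y\in\pi_{m+1}(Y/L)$ is $\pm b(x,\partial y)$.

Thus $\beta=\pm b^{-1}$ is a skew-symmetric matrix over $K$. Its determinant is the square of its Pfaffian, so $|\mathrm{coker}\,\beta|$ is a square. Hence $|M|=|\mathrm{coker}\,\partial|\cdot|\ker\partial'|$ is a square. ∎

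In low degrees we use a simpler statement.

**Lemma 3.2.** *Let $n\le1$ and let $X$ be Poincaré. Suppose that $\pi_iX=0$ for $n\le i\le0$ and that $\pi_0X$ is torsion-free. Then $T=\tau_{\ge1}X$ is a Lagrangian.*

*Proof.* The module $\mathrm{Sym}^2T$ is $2$-connective, so $T$ is isotropic. Both $X/T$ and $DT$ vanish in degrees $\ge n$. In degrees $i<n$, the map $\psi_T$ is $\pi_iDX\to\pi_iDT$. This is an isomorphism by (2.1), since $\mathrm{Ext}^1_K(\pi_0X,K)=0$. ∎

## 4. Making a Lagrangian into a ring

**Theorem 4.1.** *Let $\lambda$ be a perfect trace of degree $n$ on $R$. Suppose given a nullhomotopy $h_0$ of $\lambda|_S$, making $S\to R$ isotropic. Let $(L,h)$ be a Lagrangian of $R$, and let $u:S\to L$ be a map of isotropic objects. Assume that $L/S$ is $k$-connective for some $k\ge1$, and that either*

* *$3k>n$, or*
* *$3k=n$ and $\pi_k(L/S)$ is torsion.*

*Then $L$ is equivalent over $R$ to a filling of $\lambda$.*

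The idea is that the Lagrangian structure already trivializes $\lambda$ on products of at most two elements of $L$. Longer products lie too high to obstruct. Steps 3 and 4 use $E_\infty$-cones and a Postnikov pullback, as in the construction of [La, M2].

*Proof.* The module $L$ is connective. The map $K\to\pi_0L$ is onto because $k\ge1$, and injective because $K\to\pi_0R$ is.

We repeatedly use the Hurewicz theorem in the following form. Over a connective algebra with $\pi_0=K$, base change to $HK$ detects the connectivity and the bottom homotopy group of a bounded below module.

**Step 1: the free algebra on $L$ is isotropic.** Let $P$ be the free algebra on the pointed module $u:S\to L$. The map $L\to R$ factors as a pointed map $\iota:L\to P$ followed by an algebra map $P\to R$.

Form the pushout of modules
$$G=S\sqcup_{\mathrm{Sym}^2S}\mathrm{Sym}^2L,$$
where $\mathrm{Sym}^2S\to S$ is multiplication. The unit and multiplication of $P$ give a map $G\to P$. To say that $u$ is a map of isotropic objects is to say that $h_0$ and $h$ agree on $\mathrm{Sym}^2S$. They therefore glue to a nullhomotopy of $\lambda|_G$.

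We compute $G\to P$ after base change to $HK$. Since $\pi_0L=K$, the pointed module $HK\otimes L$ splits as $HK\oplus V$, where $V=HK\otimes L/S$. With symmetric powers over $HK$, we have
$$\mathrm{Sym}^2(HK\oplus V)=\mathrm{Sym}^2HK\oplus V\oplus\mathrm{Sym}^2V.$$
So $HK\otimes G\to HK\otimes P$ is the inclusion
$$HK\oplus V\oplus\mathrm{Sym}^2V\longrightarrow\bigoplus_{j\ge0}\mathrm{Sym}^jV.$$
It follows that $\pi_0P=K$, and that $P/S$, $P/L$ and $P/G$ are respectively $k$-, $2k$- and $3k$-connective. Moreover, $\pi_{3k}(P/G)$ is a quotient of $\pi_k(L/S)^{\otimes3}$.

Either hypothesis now gives $[P/G,J]=0$. Hence the nullhomotopy of $\lambda|_G$ extends over $P$. We obtain a factorization $\bar\lambda_P:R/P\to J$ for which $\iota:L\to P$ is a map of isotropic objects.

**Step 2: a retraction.** Let $\theta$ be the composite
$$R/P\xrightarrow{\psi_P}DP\xrightarrow{D\iota}DL.$$
By naturality, its restriction to $R/L$ is the equivalence $\psi_L$. Evaluating (2.2) at the unit gives
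$$\bar\lambda_P\simeq Du\circ\theta.\tag{4.1}$$

Put $L'=\mathrm{fib}(R\to R/P\xrightarrow{\theta}DL)$. We obtain a factorization $P\to L'\to R$ for which $R/P\to R/L'\simeq DL$ is $\theta$. The composite $L\to P\to L'$ is an equivalence, since it induces $\psi_L$ on the cofibres of the maps to $R$. In particular,
$$Z:=\mathrm{fib}(P\to L')\simeq P/L$$
is $2k$-connective.

**Step 3: killing $Z$.** Form the pushout of algebras
$$Q=P\otimes_{\mathrm{Sym}\,Z}S,$$
where $Z\to S$ is zero. A map of $P$-algebras $Q\to A$ is the same as a nullhomotopy of $Z\to A$, that is, an extension of the module map $P\to A$ over $L'$. So the factorization in Step 2 refines to
$$P\to L'\to Q\to R,$$
with $P\to Q\to R$ maps of algebras.

We claim that $Q/L'$ is $(3k+1)$-connective. The map $L'\to Q$ factors through the $P$-module $E=\mathrm{cofib}(P\otimes Z\to P)$. The cofibre
$$E/L'\simeq\Sigma\big((P/S)\otimes Z\big)$$
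is $(3k+1)$-connective. After base change along $P\to HK$, the $P$-linear map $E\to Q$ becomes the inclusion
$$HK\oplus(HK\otimes\Sigma Z)\to\mathrm{Sym}_{HK}(HK\otimes\Sigma Z).$$
Thus $Q/E$ is $(4k+2)$-connective, which proves the claim.

Since $3k\ge n$, the map $\pi_iL'\to\pi_iQ$ is bijective for $i<n$ and onto for $i=n$. On the other hand, $R/L'\simeq DL$ vanishes in degrees above $n$. Hence $\pi_iL'\to\pi_iR$ is injective for $i=n$ and bijective for $i>n$. Together these give
$$\pi_iL'\cong\pi_iQ\quad(i\le n),\qquad\pi_iL'\cong\pi_iR\quad(i>n).\tag{4.2}$$

**Step 4: the filling.** Put $B=\tau_{\ge0}R$. Since $Q$ is connective, $Q\to R$ lifts to $B$. Define the algebra
$$r=\tau_{\le n}Q\times_{\tau_{\le n}B}B.$$
For $n<0$ this means $r=B$. The homotopy groups of $r$ are those of $Q$ in degrees $\le n$, and those of $B$ in degrees $>n$. By (4.2), the composite $L'\to Q\to r$ is an equivalence.

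Thus $R/r\simeq DL$, and under this equivalence $R/P\to R/r$ is $\theta$. Define $\bar\lambda_r:R/r\to J$ to be $Du$. By (4.1) it restricts to $\bar\lambda_P$, and hence to $\lambda$.

Because $P\to r\to R$ are algebra maps, (2.2) shows that the pairing $r\otimes R/r\to J$ restricts to the pairing of $P$. It therefore restricts further to the perfect pairing $L\otimes R/L\to J$. Both $L\to r$ and $R/L\to R/r$ are equivalences, so $\psi_r$ is an equivalence. Hence $r$ is a filling. ∎

## 5. Proof of Theorem A

### 5.1. Part (1)

**Necessity.** Let $r$ be a filling. The unit of $R$ factors through $r$, so $e(\lambda)=0$. For $n\ge2$, condition $(C_n)$ follows from Proposition 3.1, since $r$ is a Lagrangian.

For $n\le1$, use the cofibre sequence $r\to R\to Dr$. We have $\pi_nDr=K$ and $\pi_iDr=0$ for $i>n$.

* If $n<0$, this gives $r\simeq\tau_{\ge0}R$, the required gap, and $\pi_nR\cong K$.
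* If $n=0$, it gives an exact sequence $0\to K\to\pi_0R\to K\to0$.
* If $n=1$, it gives $\pi_0R/K\cong\pi_0Dr\cong\mathrm{Hom}(\pi_1r,K)$, which is free.

In each case $(C_n)$ holds.

**Sufficiency.** Choose a nullhomotopy of $\lambda|_S$ and perform surgery on the unit. The result is the Poincaré object
$$X=R_S=\mathrm{fib}(R/S\to J).$$
By Fact 2.1 and Theorem 4.1, it is enough to find a Lagrangian of $X$ satisfying the hypotheses imposed on $L/S$ in Theorem 4.1.

Suppose $n\ge2$. By $(C_n)$ and Proposition 3.1, $R$ has a Lagrangian. By Fact 2.1, so does $X$. Applying Proposition 3.1 to $X$ gives an $m$-connective Lagrangian, where $m=\lfloor n/2\rfloor\ge1$.

We have $3m>n$ unless $n=3$. When $n=3$ we have $3m=n$, and the bottom group of the Lagrangian can be taken to be torsion. So Theorem 4.1 applies with $k=m$.

Suppose $n\le1$. By $(C_n)$, the $K$-algebra $\pi_0R$ is nonzero and free. Its unit is divisible by no prime of $K$, so $\pi_0R/K$ is free. Hence the composite
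$$\pi_n\lambda:\ \pi_nR\twoheadrightarrow\mathrm{Hom}(\pi_0R,K)\xrightarrow{\mathrm{ev}_1}K$$
is onto. It follows that $\pi_iX=\ker(\pi_i(R/S)\to\pi_iJ)$ for $i\ge n-1$. There are three cases.

* If $n=1$, then $\pi_0X\subset\pi_0R/K$ is torsion-free.
* If $n=0$, then $\pi_0X$ is the kernel of a surjection $K\to K$, so it is zero.
* If $n<0$, then $\pi_iX=0$ for $n<i\le0$. Also $\pi_nX$ is the torsion submodule of $\pi_nR$, which is zero.

By Lemma 3.2, $\tau_{\ge1}X$ is a Lagrangian. Theorem 4.1 applies with $k=1$. ∎

### 5.2. Part (2)

The first lemma is [GS, Proposition 4.1], keeping track of the trace.

**Lemma 5.1.** *A Gorenstein model of shift $n-1$ is a filling of a perfect trace of degree $n$.*

*Proof.* Gorenstein duality gives an $r$-linear equivalence $R/r\simeq Dr$. It is adjoint to a map $\bar\lambda:R/r\to J$. Let $\lambda$ be the restriction of $\bar\lambda$ to $R$.

The isotropic object $r$ gives a map of fibre sequences from $r\to R\to R/r$ to $D(R/r)\to DR\to Dr$. The right-hand map is the equivalence $\psi_r$. By symmetry of the form and of its nullhomotopy, the left-hand map is the transpose of $\psi_r$. This is an equivalence because $r\simeq DDr$. Hence $R\to DR$ is an equivalence. ∎

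**Lemma 5.2.** *Suppose $R/(x_1,\dots,x_d)=0$, with all $x_i$ of positive degree.*

1. *If every $x_i$ acts locally nilpotently on the homotopy of an $R$-module $Y$, then $Y=0$. In particular, bounded above $R$-modules vanish.*
2. *Every filling of a perfect trace of degree $n$ is a Gorenstein model of shift $n-1$.*

*Proof.* (1) If $Y\ne0$, then $x_1$ does not act invertibly, so $Y/x_1\ne0$. All the $x_i$ still act locally nilpotently on $\pi_*(Y/x_1)$. Inductively $Y\otimes_RR/(x_1,\dots,x_d)\ne0$, a contradiction.

(2) The fibre $\Sigma^{n-1}Ir$ of $r\to R$ is bounded above. Every bounded above $r$-module is $HK$-cellular: it is the colimit of its covers $\tau_{\ge-j}$, and each of these is a finite extension of $HK$-modules.

Sufficiently high powers of the $x_i$ lift to $\pi_*r$. These lifts act on $HK$ by null maps of $r$-modules, for degree reasons. They therefore act as zero on the $R$-module $\hom_r(HK,R)$, which vanishes by (1).

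So $\Sigma^{n-1}Ir\to r$ is the $HK$-cellularization, and $R\simeq r[1/HK]$. ∎

Part (2) follows from these two lemmas and part (1).

### 5.3. Part (3)

Let $r$ be a Gorenstein model. The map $\pi_*r\to\pi_{\ge0}R$ is an isomorphism in large degrees.

A nonnegatively graded commutative $K$-algebra of finite type is Noetherian if and only if it is a finite module over a polynomial ring on finitely many elements of positive even degree. Taking powers, we may assume that these elements have arbitrarily large degree. Hence $\pi_*r$ is Noetherian if and only if $\pi_{\ge0}R$ is.

It remains to show that $R$ is then punctured. Let $x_1,\dots,x_d$ generate the ideal of positive degree elements of $\pi_*r$. The homotopy of $r/(x_1,\dots,x_d)$ is finitely generated over $\pi_*r$ and is killed by a power of each $x_i$. It is therefore bounded above.

Since $R/r$ is also bounded above, so is $R/(x_1,\dots,x_d)$. This module is therefore $HK$-cellular. Like $R$, it is annihilated by $\hom_r(HK,-)$, so it is zero. ∎

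## 6. Applications

In this section $S$ is the sphere, localized or completed so that $\pi_0S=K$.

### 6.1. Proof of Corollary B

Both $KO$ and $KU$ are periodic, hence punctured. By Anderson's self-duality theorems (see [HS]), $KU$ has perfect traces exactly in even degrees, and $KO$ exactly in degrees $n\equiv4\pmod8$. In both cases $\pi_n\lambda$ is an isomorphism onto $\mathbb Z$.

**Real K-theory.** If $n<0$, then $(C_n)$ holds only for $n=-4$. In that case $e(\lambda)$ lies in the zero group, and by §5.1 the model is $\tau_{\ge0}KO=ko$.

Let $n>0$, and consider the exact sequence
$$0\to\pi_nKO\to\pi_n(KO/S)\to\pi_{n-1}S\to0.$$
If $e(\lambda)=0$, then $\lambda$ factors through $KO/S$ and splits this sequence. But the class of the sequence in
$$\mathrm{Ext}(\pi_{n-1}S,\mathbb Z)=\mathrm{Hom}(\pi_{n-1}S,\mathbb Q/\mathbb Z)$$
is, up to sign, Adams's real e-invariant. This is nonzero on the image of the $J$-homomorphism in every degree $8j+3$ [A, Theorem 1.5]. So there is no model.

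**Complex K-theory.** For $n\le0$, condition $(C_n)$ holds only when $n=-2$, and this gives $ku$. For positive $n\equiv0\pmod4$, the middle group has rank one, so $(C_n)$ fails. For positive $n\equiv2\pmod4$, the middle group is zero and only $e(\lambda)$ matters. We compute it by factoring the unit through $KO$.

If $n\equiv6\pmod8$, then $[KO,\Sigma^nI]=0$ by (2.1). So $e(\lambda)=0$, and a model of shift $n-1$ exists.

If $n\equiv2\pmod8$, use Wood's cofibre sequence $KO\to KU\to\Sigma^2KO$. The second map is multiplication by $\pm2$ on $\pi_n$, so $\lambda$ cannot factor through it. Thus $\lambda|_{KO}$ is a nonzero element of
$$[KO,\Sigma^nI]=\mathrm{Hom}(\pi_{n-1}KO,\mathbb Q/\mathbb Z).$$
The map $\pi_{n-1}S\to\pi_{n-1}KO$ is onto [A, Theorem 1.2]. Hence $e(\lambda)\ne0$, and there is no model. ∎

### 6.2. Derived curves

Let $K$ be a subring of $\mathbb Q$ or $\mathbb Z_p$. Let $C$ be a smooth projective curve over $K$, with an ample line bundle $\omega$ such that $\Omega^1_{C/K}\cong\omega^2$.

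Suppose $C$ carries a sheaf of algebras whose homotopy ring on affine opens is $\bigoplus_{j\in\mathbb Z}\omega^j$, with $\omega^j$ in degree $2j$. When $K=\mathbb Z_p$ the sheaf may instead live on the $p$-adic completion of $C$, which has the same coherent cohomology. Let $R$ be the algebra of global sections.

This is the setting of topological automorphic forms on Shimura curves [HL] with sufficiently deep level structure. There $\Omega^1\cong\omega^2$ is the Kodaira–Spencer isomorphism.

**Corollary 6.1.** *The algebra $R$ is punctured, and it has a perfect trace in degree $3$ and in no other degree. If $2$ is invertible in $K$, then $R$ has a Gorenstein model of shift $2$ with Noetherian coefficients.*

*Proof.* The descent spectral sequence collapses and gives
$$\pi_{2j}R=H^0(C,\omega^j),\qquad\pi_{2j-1}R=H^1(C,\omega^j).$$
Thus $R$ has finite type and $\pi_{\ge0}R$ is Noetherian.

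Choose sections of a positive power of $\omega$ with no common zero. Their Koszul complex vanishes locally on $C$, hence globally. So $R$ is punctured.

By (2.1) there is a map $\lambda:R\to\Sigma^3I$ inducing the Serre trace on $\pi_3R=H^1(C,\Omega^1)$. By Serre duality and Serre vanishing, $R\to DR$ is an isomorphism in all sufficiently large degrees. Its cofibre is a bounded above $R$-module, so it vanishes by Lemma 5.2(1).

A perfect trace in another degree would make $R$ periodic. This is impossible, because the ranks of its homotopy groups are unbounded.

If $2$ is invertible, then $\pi_2S=0$ and $\pi_3S$ is finite. So $[S,\Sigma^3I]=0$, and $e(\lambda)=0$. The torsion in $\pi_1R$ has odd order, so its order is a square by Proposition 3.1(3). Now apply Theorem A. ∎

The hypothesis on $2$ cannot be dropped.

**Example 6.2.** Let $K=\mathbb Z_{(2)}$, and define integral binary cubic forms
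$$f=xz(x+z),\qquad f_1=(x+4z)(4x+z)(x+5z),\qquad g=(f_1-f)/4.$$
Let $C$ be the curve $y^2+fy=fg$ in $\mathbb P(1,1,3)$.

Its generic fibre is $(2y+f)^2=ff_1$, and $ff_1$ has six distinct roots. Modulo $2$, the form $f$ has three simple roots. The form $g$ is nonzero at each of them, since its values at $(0,1)$, $(1,0)$ and $(1,-1)$ are $5$, $1$ and $9$. By the Jacobian criterion, $C$ is smooth over $K$, of genus two.

Let $P_1,P_2,P_3$ be the sections extending the Weierstrass points over $x=0$, $x=-4z$ and $z=0$. Put $\omega=\mathcal O(P_1-P_2+P_3)$, which has degree one and is ample. We have $\omega^2\cong\Omega^1$ on the generic fibre. The same holds on $C$, because the special fibre is an irreducible principal divisor.

Give $C$ the sheaf of commutative differential graded algebras $\bigoplus_j\omega^j[2j]$, with zero differential. Let $R$ be its derived global sections.

On the generic fibre the divisor $P_1+P_3$ does not move, so $h^0(\omega)=h^1(\omega)=0$. On the special fibre $P_1=P_2$, so $h^0(\omega)=h^1(\omega)=1$. Hence $\pi_1R=H^1(C,\omega)$ is a nonzero finite cyclic group. By the proof of Proposition 3.1 it carries a nonsingular skew-symmetric linking form, so it has order $2$.

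Thus $(C_3)$ fails. The ring $R$ is punctured and Anderson self-dual, with $\pi_0R=K$ and $\pi_{\ge0}R$ Noetherian, yet it has no Gorenstein model of any shift.

### 6.3. Each obstruction occurs alone

For $KO$ in degree $4$, only the e-invariant is nonzero. For $KU\otimes\mathbb Q$ in degree $4$, with $K=\mathbb Q$, only the signature is nonzero. In Example 6.2 only the de Rham invariant is nonzero: the unit factors through $HK$ and $[HK,\Sigma^3I]=0$, so $e(\lambda)=0$.
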